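\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\Kb}{\overline{K}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[De-bordering strength in every characteristic]{De-bordering strength in every characteristic,\\ and the number of derivatives it takes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a form of degree $d$ and border strength $r$ over a field $K$ of characteristic $p$. Bik, Draisma, Lampert and Ziegler bounded the strength of $f$ by a polynomial in $r$ when $p=0$ or $p>d$. We replace their hypothesis by a necessary and sufficient one: a bound exists if and only if $p\nmid d$ or $[K:K^p]<\infty$, and it can then be taken to be $O(r^{d-1})$. Over infinite perfect fields we obtain a linear bound in every characteristic. For $p\nmid d$ we show that $f$ is a polynomial in $O_d(r^{d-1})$ of its derivatives. This exponent is optimal, which answers a question of the same authors. In contrast, $O_d(r)$ derivatives generate an ideal containing $f$ when $K$ is infinite and perfect and $p=0$ or $p>d$.
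\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $K$ is a field of characteristic $p\ge 0$ with algebraic closure $\Kb$, and $f\in K[x]_d=K[x_1,\ldots,x_n]_d$ is a form of degree $d\ge2$. We compare two measures of the complexity of $f$, the first of which goes back to Schmidt \cite{Sch}.

\begin{de}
The \emph{strength} $s_K(f)$ is the least $s$ such that $f=a_1b_1+\cdots+a_sb_s$ with forms $a_i,b_i\in K[x]$ of positive degree. The \emph{border strength} $\ul{s}(f)$ is the least $r$ such that $f$ belongs to the Zariski closure of $\{g\in\Kb[x]_d : s_{\Kb}(g)\le r\}$.
\end{de}

Equivalently, $s_K(f)$ is the least number of forms with degrees in $\{1,\ldots,d-1\}$ that generate an ideal containing $f$. Since $\ul{s}(f)\le s_{\Kb}(f)\le s_K(f)$, a bound for $s_K(f)$ in terms of $\ul{s}(f)$ controls limits and field extensions at once.

We write $A\ll_d B$ if $A\le C_dB$ for a constant $C_d$ that depends on $d$ alone. The letter $r$ denotes a positive integer, and the condition $p\nmid d$ includes the case $p=0$.

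\subsection{De-bordering strength in arbitrary characteristic}

The main theorem of Bik--Draisma--Lampert--Ziegler \cite[\S1.2]{BDLZ} assumes that $p=0$ or $p>d$. It states that $\ul{s}(f)=r$ implies $s_K(f)\ll_d r^{d-1}$, with a further factor $\log r$ if $K$ is finite. Our first theorem determines exactly for which $K$ and $d$ such a result holds.

\begin{thm}\label{thm:range}
Suppose that $\ul{s}(f)\le r$.
\begin{enumerate}
\item[(a)] If $p\nmid d$, then $s_K(f)\ll_d r^{d-1}$.
\item[(b)] If $p\mid d$ and $[K:K^p]<\infty$, then $s_K(f)\le C_d\,r^{d-1}+[K:K^p]$.
\item[(c)] If $p\mid d$ and $[K:K^p]=\infty$, then $s_K(f)$ is unbounded already for $r=1$.
\end{enumerate}
\end{thm}

Part (c) comes from a known type of example \cite[Example 3.4]{BDSa}; the content of (a) and (b) is that there is no other obstruction. Over infinite perfect fields we get the optimal order of growth, with no condition on $p$.

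\begin{thm}\label{thm:linear}
Let $K$ be an infinite perfect field of any characteristic. If $\ul{s}(f)\le r$, then $s_K(f)\ll_d r$.
\end{thm}

\subsection{Decompositions built from derivatives}

The Hasse derivatives of $f$ are defined by $f(x+z)=\sum_\mu \partial^{(\mu)}f(x)\,z^\mu$. Let $D(f)$ be the span of those with $1\le|\mu|\le d-1$. If $p=0$ or $p>d$, this is the span of the ordinary partial derivatives of these orders. In that case \cite[\S1.3]{BDLZ} shows that $f$ is a polynomial in $\ll_d r^d$ elements of $D(f)$, again with a factor $\log r$ for finite $K$, and \cite[\S1.4]{BDLZ} asks whether a linear number suffices. We find the true order of magnitude. In particular, the answer is negative for every $d\ge3$.

\begin{thm}\label{thm:algebra}
Let $K$ be any field.
\begin{enumerate}
\item[(a)] If $p\nmid d$ and $\ul{s}(f)\le r$, then $f$ lies in a subalgebra generated by $\ll_d r^{d-1}$ homogeneous elements of $D(f)$.
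\item[(b)] For all $d$ and $r$ there is a form $f$ of degree $d$ with $s_K(f)\le r$ that lies in no subalgebra generated by fewer than $\binom{r+d-1}{d-1}-1$ elements of $D(f)$.
\end{enumerate}
\end{thm}

Part (a) strengthens Theorem~\ref{thm:range}(a). Its hypothesis $p\nmid d$ is necessary over every field; see Remark~\ref{re:pd}. The question does have a positive answer when subalgebras are replaced by ideals, which is all that strength requires.

\begin{thm}\label{thm:ideal}
Let $K$ be infinite, with $p=0$ or $p>d$. Then $f$ lies in an ideal generated by $\ll_d s_K(f)$ homogeneous elements of $D(f)$. Hence, if $K$ is also perfect and $\ul{s}(f)\le r$, then $f$ has a strength decomposition $\sum_i a_ib_i$ with $\ll_d r$ terms in which every $a_i$ belongs to $D(f)$.
\end{thm}

\subsection{Connections to the literature}

The strongest earlier results concern perfect fields with $p=0$ or $p>d$. After work of Baily--Lampert \cite{BL}, Chen--Ye \cite{CYa} bounded strength linearly by the codimension of the singular locus over infinite fields of this kind. This gives Theorem~\ref{thm:linear} for those $p$. They later proved that partition rank is linear in analytic rank over all finite fields \cite{CYb}, removing a logarithm from the bound of Moshkovitz--Zhu \cite{MZa}. Together these results yield linear de-bordering of partition rank over perfect fields; see \cite[\S6]{Met}. They reach strength through polarisation, which requires division by $d!$. For $0<p\le d$, Bik--Draisma--Snowden \cite{BDSb} bounded $s_K(f)$ by a non-explicit function of $s_{\Kb}(f)$, provided that $[K:K^p]<\infty$.

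Theorems~\ref{thm:range} and~\ref{thm:linear} thus go beyond these results in the range $0<p\le d$, while Theorems~\ref{thm:algebra} and~\ref{thm:ideal} add information even over $\mathbb{Q}$ or $\mathbb{C}$. One case of Theorem~\ref{thm:algebra}(a) is close to \cite{BDLZ}: for infinite $K$ with $p=0$ or $p>d$, the exponent $d-1$ can be extracted from the proof there by not counting scalar contractions.

We do not claim that the exponent in Theorem~\ref{thm:range} is optimal for strength itself, and our proof of Theorem~\ref{thm:linear} does not cover finite or imperfect fields. We also leave the following open.

\begin{question}
Does Theorem~\ref{thm:ideal} hold over finite fields, and for all $p\nmid d$? Can the constant in Theorem~\ref{thm:linear} be taken polynomial in $d$?
\end{question}

\subsection{De-bordering collective strength and partition rank}

The strength of a tuple $\ul{f}=(f_1,\ldots,f_m)$ of forms of degree $d$ is the least strength of a nontrivial $K$-linear combination. The partition rank of a $d$-linear form is defined like strength, but with $a_i$ and $b_i$ multilinear in complementary nonempty sets of arguments; it extends to tuples in the same way. The border versions are defined by taking Zariski closures over $\Kb$. For both notions, \cite{BDLZ} obtains the bound $m^3r^{d-1}$, multiplied by $\log(r+m)$ for finite $K$.

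\begin{thm}\label{thm:tuples}
If $\ul{s}(\ul{f})\le r$, then $s_K(\ul{f})\le C_d\,mr^{d-1}$ when $p\nmid d$, and $s_K(\ul{f})\le C_d\,mr^{d-1}+[K:K^p]$ when $p\mid d$. Over every field, an $m$-tuple of $d$-linear forms of border partition rank at most $r$ has partition rank $\ll_d mr^{d-1}$.
\end{thm}

\subsection{Proof overview}

All our upper bounds come from expanding a local identity at a well-chosen point and reading off one homogeneous component. This technique is due to Schmidt \cite{Sch}; see also \cite{KLP,CM,BL}.

In Section~\ref{sec:poly} we show that $f$ is locally a function of its derivatives along a subspace of dimension $\ll_d r$. This is a local counterpart of the shift argument in \cite{BDE,BDLZ}. We find the subspace from the singular locus, and we use integral dependence to exclude inseparability. Section~\ref{sec:lower} contains the lower bound.

Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}. As in \cite{CYs,MZb,CYa}, interpolation turns a decomposition over an extension field into a decomposition over $K$ of a direct sum of many copies of $f$. The main step, which avoids polarisation, shows that the strength of such a sum grows linearly with the number of copies. Theorem~\ref{thm:ideal} is proved in Section~\ref{sec:ideal} by exchanging generators for slices of a tensor. That argument is in the spirit of the Schur complement formulas of \cite{CM,MZa}, and it treats the largest supports first, as in \cite{Kar}.

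\section{Preliminaries}

We write $K[x^p]$ for $K[x_1^p,\ldots,x_n^p]$, to be read as $K$ if $p=0$.

\subsection{The singular locus}

Let $Z(f)\subseteq\Kb^n$ be the common zero set of the first partial derivatives of $f$, and let $c(f)$ be its codimension.

\begin{lm}\label{lm:sing}
If $\ul{s}(\ul{f})\le r$, then $c(\sum_i\lambda_if_i)\le 2r$ for some nonzero $\lambda\in\Kb^m$. In particular, $c(f)\le2\ul{s}(f)$.
\end{lm}

\begin{proof}
If $g=\sum_{i=1}^ra_ib_i$, then $Z(g)$ contains the common zeros of the $a_i$ and $b_i$, so $c(g)\le 2r$. Since $Z(g)$ is a cone, its dimension is upper semicontinuous in $g$. Hence the pairs $(\ul{g},[\lambda])$ with $c(\sum_i\lambda_ig_i)\le 2r$ form a closed set. Its projection along $\mathbb{P}^{m-1}$ is closed and contains all tuples of strength at most $r$.
\end{proof}

The next lemma is a form of the argument in \cite{Sch,KLP}.

\begin{lm}\label{lm:taylor}
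Let $K$ be perfect. Let $u_1,\ldots,u_c\in K[[x]]$ have zero constant terms and linearly independent linear parts. If all first partial derivatives of $G\in K[[x]]$ lie in the ideal $(u)$, then the degree-$d$ component of $G$ has strength at most $(d-1)c+1$.
\end{lm}

\begin{proof}
Extend $u$ to formal coordinates $(u,t)$ and write $G\equiv G_0(t)+\sum_iu_iG_i(t)$ modulo $(u)^2$. By the chain rule, the partial derivatives of $G$ in the new coordinates lie in $(u)$. Hence $G_i=0$ for $i\geq 1$, and $G_0$ is a constant or a $p$-th power. So $G=G_0+\sum_iu_ih_i$ with $h_i(0)=0$. In degree $d$, each $u_ih_i$ contributes $d-1$ products and $G_0$ contributes at most one.
\end{proof}

Apply this over $\Kb$ to $G=f(y+x)$, where $y$ is a smooth point of the reduced variety $Z(f)$ on a component of codimension $c(f)$. With Lemma~\ref{lm:sing} we get
\begin{equation}\label{eq:closed}
s_{\Kb}(f)\le 2(d-1)\,\ul{s}(f)+1.
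\end{equation}

\subsection{Derivatives along a subspace}

Let $f\in\Kb[x]_d$ and let $U\subseteq\Kb^n$ be spanned by $v_1,\ldots,v_k$. Write
\begin{equation}\label{eq:Fmu}
f(x+z_1v_1+\cdots+z_kv_k)=\sum_\mu F_\mu(x)\,z^\mu,
\end{equation}
and let $D_U(f)$ be the $\Kb$-span of the $F_\mu$ with $1\le|\mu|\le d-1$. There are fewer than $\binom{k+d-1}{d-1}$ of these. Their span is also the span of the components of degrees $1,\ldots,d-1$ of all $f(x+v)$ with $v\in U$, so it depends only on $U$ and grows with $U$. If $f$ and the $v_i$ are defined over $K$, then these $F_\mu$ lie in $D(f)$.

For $y\in\Kb^n$ and $\mu\ne0$, the homogeneous components of $F_\mu(y+x)-F_\mu(y)$ lie in $D_{U+\Kb y}(f)$. Indeed, they are coefficients of $f(x+z_0y+\sum_iz_iv_i)$.

\section{Proofs of Theorems~\ref{thm:range}, \ref{thm:algebra}(a) and~\ref{thm:tuples}}\label{sec:poly}

The upper bounds follow from one proposition. Note that its subspace is defined over $K$ although $f$ need not be.

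\begin{prop}\label{prop:main}
Let $f\in\Kb[x]_d$ be nonzero and put $c=c(f)$. There is a subspace $U\subseteq\Kb^n$, spanned by $\ll_d c+1$ vectors of $K^n$, such that
\[
f\in\Kb[D_U(f)]\ \text{ if } p\nmid d,\qquad f\in\Kb[x^p]+D_U(f)\cdot\Kb[x]\ \text{ if } p\mid d.
\]
\end{prop}

We first construct most of $U$. Fix a component $Z_0$ of $Z(f)$ of codimension $c$.

\begin{lm}\label{lm:U0}
There are a subspace $U_0\subseteq\Kb^n$ spanned by $\ll_d c$ vectors with entries in $\{0,1\}$, and a dense open subset $Z_1\subseteq Z_0$, with the following properties.
\begin{enumerate}
\item[(a)] For general $y\in\Kb^n$ there is a $v\in U_0$ with $y+v\in Z_1$.
\item[(b)] If $p\nmid d$, then in the local ring of $\mathbb{A}^n$ at each point of $Z_1$, the form $f$ is integral over the ideal $J_0=(\partial_vf : v\in U_0)$.
\end{enumerate}
\end{lm}

\begin{proof}
Some $n-c$ coordinates form a transcendence basis of the function field $\kappa$ of $Z_0$. Put the remaining $c$ standard basis vectors in $U_0$. Then $Z_0\to\Kb^n/U_0$ is dominant, so (a) holds for every choice of $Z_1$.

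Now let $p\nmid d$, and let $J$ be the ideal of first partial derivatives. Euler's identity gives $f\in J$, so $c\ge1$. The local ring $\mathcal{O}$ of $\mathbb{A}^n$ at the generic point of $Z_0$ is regular of dimension $c$, and $J\mathcal{O}$ is primary to its maximal ideal. We use standard facts on reductions and multiplicities \cite[Chapters 8 and 11]{HS}. A system of parameters of $\mathcal{O}$ is given by $c$ general linear combinations of the partial derivatives, so B\'ezout's theorem bounds the multiplicity of $J\mathcal{O}$ by $(d-1)^c$. The $n$ partial derivatives embed the reduced exceptional divisor
\[ E=(\Proj \operatorname{gr}_{J}\mathcal{O})_{\mathrm{red}} \]
in $\mathbb{P}^{n-1}_\kappa$. It has pure dimension $c-1$, and the degrees of its components add up to at most $(d-1)^c$. Each vector $v$ defines a linear form on $\mathbb{P}^{n-1}_\kappa$. If some of these forms have no common zero on $E$, then the corresponding $\partial_vf$ generate a reduction of $J\mathcal{O}$.

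Give an irreducible variety $Y\subseteq\mathbb{P}^{n-1}_\kappa$ the weight $2^{\dim Y}\deg Y\geq 1$; a similar weighting is used in \cite[\S5]{Met}. For a uniformly random $v\in\{0,1\}^n$, the linear form vanishes on $Y$ with probability at most $1/2$. When it does not, we replace $Y$ by the components of the hyperplane section, whose total weight is at most half that of $Y$. So for any finite list of varieties, some $v$ multiplies the total weight by at most $3/4$. The components of $E$ have total weight at most $(2d)^c$, so nothing is left after $\ll_d c$ steps. Add the vectors used to $U_0$. Then $f\in J$ is integral over $J_0\mathcal{O}$, and an equation of integral dependence remains valid at all points of a dense open $Z_1\subseteq Z_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We will find a nonzero polynomial $\Delta$ over $\Kb$, of degree at most $(c+2)^{C_d}$, such that $U_0+\Kb y$ satisfies the displayed conclusion whenever $\Delta(y)\neq0$. This is enough. If $K$ is infinite, take such a $y$ in $K^n$. If $K$ is finite, take it in $L^n$, where $L$ is an extension with $|L|>\deg\Delta$ and $[L:K]\ll_d\log(c+2)$. Then $y$ lies in the span of $[L:K]$ vectors of $K^n$, and we add all of them to $U_0$.

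Define the $F_\mu$ by \eqref{eq:Fmu}, using a basis $v_1,\ldots,v_k$ of $U_0$.

\emph{The case $p\mid d$.} For general $y$, Lemma~\ref{lm:U0}(a) gives scalars $z_i$ with
\[ 0=\nabla f\Big(y+\sum_i z_iv_i\Big)=\nabla f(y)+\sum_{\mu\ne0}z^\mu\,\nabla F_\mu(y). \]
So adjoining $f$ to the $F_\mu$ with $\mu\neq0$ does not raise the generic rank $\rho$ of their Jacobian matrix. Let $\Delta$ be a nonzero $\rho\times\rho$ minor of that matrix, coming from $F_{\mu_1},\ldots,F_{\mu_\rho}$. Its degree is at most $d\rho\ll_d(c+1)^{d-1}$.

If $\Delta(y)\ne0$, then the $u_i=F_{\mu_i}(y+x)-F_{\mu_i}(y)$ extend to formal coordinates $(u,t)$. The rank condition says that the derivatives of $f(y+x)$ with respect to the $t_j$ vanish. Hence $f(y+x)\in\Kb[[t^p]]+(u)\subseteq\Kb[[x^p]]+(u)$. Taking the degree-$d$ component gives the conclusion.

\emph{The case $p\nmid d$.} Let $\Phi$ send $y\in\mathbb{A}^n$ to the polynomial function $v\mapsto f(y+v)$ on $U_0$, whose coefficients are the $F_\mu(y)$. Let $\Sigma$ be the closure of the image. For general $y$, the variety $\Sigma$ is smooth at $\Phi(y)$, the map $\Phi:\mathbb{A}^n\to\Sigma$ is flat at $y$, and $y+v\in Z_1$ for some $v\in U_0$. We claim that the constant function $1$ is not tangent to $\Sigma$ at $\Phi(y)$.

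Suppose it is. By smoothness there is a $\Kb[[t]]$-point $\gamma$ of $\Sigma$ with $\gamma\equiv\Phi(y)+t\cdot1$ modulo $t^2$. Let $B$ be the local ring of $\mathbb{A}^n\times_\Sigma\Spec\Kb[[t]]$ at $(y,0)$, and let $\tilde y\in B^n$ be the tautological point, so that $\Phi(\tilde y)=\gamma$. In $B$ the element $t$ is a nonunit, and it is a nonzerodivisor by flatness. Since $f$ and its partial derivatives vanish at $y+v$, we have
\[ f(\tilde y+v)\equiv t,\qquad \partial_wf(\tilde y+v)\equiv0\quad(w\in U_0) \pmod{t^2B}. \]
Lemma~\ref{lm:U0}(b) gives $f^N\in\sum_{i=1}^NJ_0^if^{N-i}$ locally at $y+v$, for some $N\geq1$. Evaluating at $\tilde y+v$ yields $t^N\in t^{N+1}B$. This contradiction proves the claim.

By the claim, the coefficients with $\mu\ne0$ span the cotangent space of $\Sigma$ at $\Phi(y)$. So in the completed local ring, the coefficient with $\mu=0$ is a power series in them. Pulling back, we see that $f(y+x)$ is a power series in the $F_\mu(y+x)-F_\mu(y)$ with $\mu\neq0$. The degree-$d$ component of this identity shows that
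\begin{equation}\label{eq:general}
f\in\Kb[D_{U_0+\Kb y}(f)]
\end{equation}
for general $y$.

Finally, consider the spanning forms of $D_{U_0+\Kb y}(f)$ that \eqref{eq:Fmu} attaches to the vectors $y,v_1,\ldots,v_k$. Condition \eqref{eq:general} says that $f$ is in the span of their products of degree $d$. There are $\ll_d(c+1)^{d^2}$ such products, and their coefficients are polynomials of degree at most $d^2$ in $y$. Let $\Delta$ be a nonzero minor of largest size in their coefficient matrix. All larger minors still vanish identically after adjoining $f$, because \eqref{eq:general} holds for general $y$. Hence \eqref{eq:general} holds whenever $\Delta(y)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}(a)]
We may assume $f\neq0$. By Lemma~\ref{lm:sing} and Proposition~\ref{prop:main}, $f$ is a polynomial over $\Kb$ in $\ll_d r^{d-1}$ homogeneous elements of $D(f)$. The coefficients of that polynomial solve a linear system over $K$, so they can be chosen in $K$.
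\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
We may assume that the $f_i$ are linearly independent. Apply Proposition~\ref{prop:main} to the combination $\sum_i\lambda_if_i$ from Lemma~\ref{lm:sing}. The space $\sum_iD_U(f_i)$ is spanned by $\ll_d mr^{d-1}$ forms over $K$ with degrees in $\{1,\ldots,d-1\}$. Let $I\subseteq K[x]$ be the ideal they generate. The images of the $f_i$ in $K[x]_d/(K[x^p]_d+I_d)$ become linearly dependent over $\Kb$, so they are dependent over $K$. Thus some nontrivial $K$-linear combination equals $g+h$, where $g\in K[x^p]_d$ and $s_K(h)\ll_d mr^{d-1}$.

If $p\nmid d$, then $g=0$. Otherwise, expand the coefficients of $g$ in a basis $(t_j)$ of $K$ over $K^p$. This gives $g=\sum_jt_jg_j^p$, so $s_K(g)\le[K:K^p]$.

For partition rank, regard $d$-linear forms as forms of degree $d$ in all their variables. Their border strength is at most their border partition rank, so we again get a combination $g+h$. Now take its component of multidegree $(1,\ldots,1)$. The form $g$ contributes nothing, and each product in a decomposition of $h$ contributes at most $2^d$ products of multilinear forms.
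\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Parts (a) and (b) are the case $m=1$ of Theorem~\ref{thm:tuples}. For (c), choose $p$-independent elements $t_1,\ldots,t_n\in K$, and derivations $\delta_i$ of $K$ with $\delta_it_i=1$ and $\delta_it_j=0$ for $j\neq i$. The form $f=\sum_it_ix_i^d$ is a $p$-th power over $\Kb$, so $\ul{s}(f)=1$. Suppose that $f=\sum_{j=1}^sa_jb_j$ over $K$. Applying $\delta_i$ to the coefficients shows that $x_i^d\in(a_1,b_1,\ldots,a_s,b_s)$ for every $i$. Hence $2s\ge n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:algebra}(b)}\label{sec:lower}

In this section $x=(x_1,\ldots,x_r)$. Put
\[ \cB=\{\beta\in\mathbb{Z}_{\ge0}^r : 1\le|\beta|\le d-1\},\qquad M=|\cB|=\binom{r+d-1}{d-1}-1. \]
For each $\beta\in\cB$ we choose a form $A_\beta$ of degree $d-|\beta|$ in its own block of new variables $w_\beta$. If the degree is $1$, we take a single variable. Otherwise we take a sum of $L=dM(M+1)+1$ squarefree monomials in disjoint variables. Then $c(A_\beta)=2L$, so $s_K(A_\beta)\ge L$ by Lemma~\ref{lm:sing}. Our example is
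\[ f=\sum_{\beta\in\cB}x^\beta A_\beta(w_\beta). \]
It lies in $(x_1,\ldots,x_r)$, so $s_K(f)\le r$.

\begin{proof}[Proof of Theorem~\ref{thm:algebra}(b)]
For $\alpha\in\cB$, let $F_\alpha$ be the Hasse derivative $\partial^{(\alpha)}f$ with respect to $x$. Then
\[ F_\alpha=A_\alpha+\sum_{\beta\ge\alpha,\ \beta\ne\alpha}\binom{\beta}{\alpha}x^{\beta-\alpha}A_\beta, \]
so the $F_\alpha$ form a basis of the free $K[x]$-module $E=\bigoplus_\beta K[x]A_\beta$. Taylor's formula for $f(x-x,w)=0$ gives
\begin{equation}\label{eq:expand}
f=-\sum_{\alpha\in\cB}(-x)^\alpha F_\alpha.
\end{equation}

Suppose that $f=P(g_1,\ldots,g_N)$ for a polynomial $P$ and elements $g_i\in D(f)$, where $N<M$. A derivative that involves one of the variables $w$ either vanishes or lowers the degree of one $A_\beta$ and kills the others. So
\[ g_i=e_i+\sum_{\beta\in\cB}\sum_{\gamma\le\beta}x^\gamma h_{i\beta\gamma},\qquad e_i=\sum_{\alpha\in\cB}c_{i\alpha}F_\alpha, \]
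where $c_{i\alpha}\in K$ and where $h_{i\beta\gamma}\in K[w_\beta]$ has degree less than $\deg A_\beta$. Let $J_\beta\subseteq K[w_\beta]$ be the ideal generated by the homogeneous components of positive degree of all $h_{i\beta\gamma}$. There are fewer than $L$ of these, and none if $A_\beta$ is linear. Hence $A_\beta\notin J_\beta$.

Let $S$ be the quotient of $K[x,w]$ by all $J_\beta$, all products of two variables from different blocks $w_\beta$, and all monomials in $w_\beta$ of degree greater than $\deg A_\beta$. In $S$, the elements $1$ and $A_\beta$ ($\beta\in\cB$) are still independent over $K[x]$, and every product $A_\beta A_{\beta'}$ is zero. So $K[x]\oplus E$ is a subring of $S$ in which $E^2=0$. The image of $g_i$ is $q_i+e_i$ for some $q_i\in K[x]$. Therefore, in $S$,
\[ f=P(q)+\sum_{i=1}^N H_ie_i,\qquad\text{where } H_i=(\partial_iP)(q)\in K[x]. \]
Comparing the coefficient of $F_\alpha$ with that in \eqref{eq:expand} gives $-(-x)^\alpha=\sum_ic_{i\alpha}H_i$ for every $\alpha\in\cB$. So the $K$-span of $H_1,\ldots,H_N$ contains $M$ distinct monomials, contradicting $N<M$.
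\end{proof}

\begin{re}\label{re:pd}
Suppose that $p\mid d$, and let $q$ be the largest power of $p$ dividing $d$. Put $g=\sum_{i=1}^nx_i^{d/q}$. Then $f=g^q$ has strength $1$, and $D(f)\subseteq K[x_1^q,\ldots,x_n^q]$. If $d=q$, then $D(f)=0$. If $d>q$ and $f$ is a polynomial in $N$ elements of $D(f)$, then taking $q$-th roots gives $s_{\Kb}(g)\le dN$. Since $c(g)=n$, we get $N\ge n/(2d)$. So no bound as in Theorem~\ref{thm:algebra}(a) holds when $p\mid d$.
\end{re}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

In this section $K$ is infinite and perfect. The letters $q$ and $Q$ denote powers of $p$, and they equal $1$ if $p=0$. The ring $R_q=K[x_1^{1/q},\ldots,x_n^{1/q}]$ is graded by $\frac1q\mathbb{Z}_{\ge0}$. Its elements can be evaluated at points of $K^n$, and a nonzero element does not vanish at all of them.

\subsection{Approximate sections}

Near a general point of its image, a polynomial map in characteristic zero has a formal section. The following substitute holds in every characteristic. It uses only roots of bounded order.

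\begin{lm}\label{lm:section}
Let $a_1,\ldots,a_N\in K[x]$ and let $E\ge1$ be an integer. There are $Q\le E$, a point $y\in K^n$, and a vector $\sigma\in K[[w_1^{1/Q},\ldots,w_n^{1/Q}]]^n$ with at most $N$ nonzero entries, such that $a_i(y+\sigma)$ and $a_i(y+w)$ agree in all degrees $\le E$, for every $i$.
\end{lm}

\begin{proof}
If $p>0$, let $Q$ be the largest power of $p$ with $Q\le E$. Put $b_i=a_i^{1/Q}\in R_Q$ and $X=\Spec K[x,b]$. This is an integral variety of dimension $n$. It is generically smooth because $K$ is perfect, and $X\to\mathbb{A}^n$ is a homeomorphism that is bijective on $K$-points.

Choose a maximal set $S$ such that the differentials of the $b_i$ with $i\in S$ are independent over $K(X)$. Complete them to a basis of $\Omega_{K(X)/K}$ by the differentials of the $x_j$ with $j$ in some set $T$. Then $|T|\ge n-N$. Let $y\in K^n$ be general and put $w=x-y$. The completed local ring of $X$ at $y$ is $K[[\zeta,w_T]]$, where $\zeta_i=b_i-b_i(y)$ for $i\in S$. It has a local homomorphism to $K[[w^{1/Q}]]$, the completed local ring of $R_Q$ at $y$.

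By the choice of $S$, every $b_i$ has derivative zero with respect to each $w_j$, $j\in T$, in these coordinates. Hence $a_i\in K[[\zeta]]$ if $p=0$, and $a_i=b_i^Q\in K[[\zeta,w_T^{pQ}]]$ if $p>0$. Let $\pi$ be the endomorphism of $K[[\zeta,w_T]]$ that fixes $\zeta$ and kills $w_T$. Put $\sigma_j=\pi(w_j)$ for all $j$, so that $\sigma_j=0$ for $j\in T$. Then $a_i(y+\sigma)=\pi(a_i(y+w))$. This equals $a_i(y+w)$ if $p=0$, and otherwise the difference has order at least $pQ>E$.
\end{proof}

\subsection{Replacing cofactors by derivatives}

Let $g$ be a vector of forms of degree $e\ge1$ in $K[x]$. Write $\mathcal{D}$ for the span of the vectors $\partial^{(\mu)}g$ with $\mu\ne0$. Write $\mathcal{P}_j$ for the space of all vectors of the same length whose entries are polynomials in $K[x]$ of degree at most $j$. For an algebra $A$ and a space $\mathcal{M}$ of vectors, $A\cdot\mathcal{M}$ denotes the $A$-span of $\mathcal{M}$.

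\begin{prop}\label{prop:cofactors}
Suppose that $g\in A_0\cdot\mathcal{P}_{e-1}$, where the subalgebra $A_0\subseteq K[x]$ is generated by $N_0$ forms. Then $g\in A\cdot(\mathcal{D}+\mathcal{P}_0)$ for a subalgebra $A$ of some $R_q$ that is generated by $\ll_e N_0$ elements.
\end{prop}

\begin{proof}
Let $1\le j\le e-1$. Assume that $g\in A\cdot(\mathcal{D}+\mathcal{P}_j)$, where $A\subseteq R_q$ is generated by homogeneous elements $a_1,\ldots,a_N$. We deduce the same statement for $j-1$, with $q$ and $N$ multiplied by factors bounded in terms of $e$ and $q$. Starting from $q=1$ and $j=e-1$, this proves the proposition. Generators of degree greater than $e$ play no role, and we discard them.

Put $\mathcal{M}=\mathcal{D}+\mathcal{P}_{j-1}$. This space is graded and closed under Hasse derivatives. By assumption,
\begin{equation}\label{eq:state}
g-\sum_l\beta_lh_l\in A\cdot\mathcal{M},
\end{equation}
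where the $h_l$ are vectors of forms of degree $j$ and the $\beta_l\in A$ are homogeneous of degree $e-j$. All derivatives of positive order of $g$ and of the $h_l$ lie in $\mathcal{M}$.

Apply Lemma~\ref{lm:section} to the polynomials $a_i^q\in K[x]$ with $E=eq$. Taking $q$-th roots shows that $a_i(y+\sigma)$ and $a_i(y+w)$ agree in degrees $\le e$. The same then holds for $\beta_l$. So the component of $\beta_l(y+\sigma)$ of degree $e-j$ is $\beta_l(w)$.

Let $v=(v_1,\ldots,v_n)$ be new variables. Let $C\subseteq K[[w^{1/(qQ)}]][v^{1/q}]$ be the $K$-algebra generated by the nonzero entries of $\sigma$ and by the $a_i(y+\sigma+v)$. Let $B$ be the algebra generated by those bihomogeneous components, with respect to $(w,v)$, of these at most $2N$ elements that have $w$-degree at most $e$. It has at most $2N(eqQ+1)(eq+1)$ generators. It contains every bihomogeneous component of $w$-degree at most $e$ of every element of $C$.

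Substitute $x=y+\sigma+v$ in \eqref{eq:state}, and expand $g$, the $h_l$ and the elements of $\mathcal{M}$ by Taylor's formula around $v$. This gives
\[ g(v)-\sum_l\beta_l(y+\sigma+v)\,h_l(v)\in C\cdot\mathcal{M}(v). \]
Now take the component of bidegree $(e-j,j)$. The term $g(v)$ contributes nothing, because $j<e$. Since $h_l$ has degree $j$, only the part of $\beta_l(y+\sigma+v)$ that is free of $v$ contributes. We obtain
\[ \sum_l\beta_l(w)\,h_l(v)\in B\cdot\mathcal{M}(v). \]
Finally set $w=v=x$. Let $A'\subseteq R_{qQ}$ be generated by the $a_i$ and the images of the generators of $B$, all of which are homogeneous. Then $\sum_l\beta_lh_l\in A'\cdot\mathcal{M}$, and \eqref{eq:state} gives $g\in A'\cdot\mathcal{M}$.
\end{proof}

\subsection{Direct sums}

Derivatives of a direct sum do not mix the summands. This is what makes Proposition~\ref{prop:cofactors} useful.

\begin{prop}\label{prop:sum}
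Let $F=f(x^{(1)})+\cdots+f(x^{(k)})$, where the $x^{(j)}$ are disjoint blocks of $n$ variables. Then $s_K(f)\ll_d 1+s_K(F)/k$.
\end{prop}

\begin{proof}
Write $F=\sum_ia_ib_i$ with $s_K(F)$ terms. Then $g=\nabla F=\sum_i(a_i\nabla b_i+b_i\nabla a_i)$ satisfies the hypothesis of Proposition~\ref{prop:cofactors}, in $kn$ variables and with $e=d-1$. So $g\in A\cdot(\mathcal{D}+\mathcal{P}_0)$ for an algebra $A$ with $N\ll_d s_K(F)$ generators.

The $j$-th block of any vector in $\mathcal{D}+\mathcal{P}_0$ is the gradient of a polynomial of degree less than $d$ in $x^{(j)}$ alone. Hence, with new variables $X=(X_1,\ldots,X_n)$, there are polynomials $h_j\in A[X]$ of degree less than $d$ in $X$ such that
\[ \nabla_X\big(f(X)-h_j(X)\big)\ \text{ vanishes at } X=x^{(j)}\qquad(j=1,\ldots,k). \]

Let $\Omega$ be the perfect closure of $K(x^{(1)},\ldots,x^{(k)})$, and let $M\subseteq\Omega$ be the perfect closure of the fraction field of $A$. Then
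\[ \sum_{j=1}^k\trdeg_M M(x^{(j)})\ge\trdeg_M\Omega\ge kn-N. \]
So for some $j$, the prime ideal $\mathfrak{p}\subseteq M[X]$ of polynomials vanishing at $x^{(j)}$ has height $c\le N/k$. Choose $u_1,\ldots,u_c\in\mathfrak{p}$ that generate the maximal ideal of the regular local ring $M[X]_{\mathfrak{p}}$. Since $M$ is perfect, their Jacobian matrix has rank $c$ at $x^{(j)}$. Moreover, there are identities
\[ \Delta\cdot\frac{\partial(f-h_j)}{\partial X_i}=\sum_l m_{il}u_l\qquad(i=1,\ldots,n) \]
in $M[X]$, with $\Delta(x^{(j)})\ne0$.

These data involve finitely many elements of $\Omega$. They all lie in a ring $R_q[1/\delta]$, in $kn$ variables, which we choose so that $\Delta(x^{(j)})$ and a $c\times c$ Jacobian minor at $x^{(j)}$ are units. Evaluate at a point $y\in K^{kn}$ with $\delta(y)\ne0$. We get $\bar h,\bar u_1,\ldots,\bar u_c\in K[X]$ with $\deg\bar h<d$. The $\bar u_l$ vanish at $y^{(j)}$ and have independent differentials there. In the local ring at $y^{(j)}$, they generate an ideal that contains all first partial derivatives of $f-\bar h$. The degree-$d$ component of $(f-\bar h)(y^{(j)}+X)$ is $f$, so Lemma~\ref{lm:taylor} gives $s_K(f)\le(d-1)N/k+1$.
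\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By \eqref{eq:closed}, we have $f=\sum_{i=1}^sa_ib_i$ over a finite extension $L$ of $K$, with $s\le 2dr$. As $K$ is perfect, $L=K(\theta)$ for some $\theta$. Put $\nu=[L:K]$ and $k=\lceil\nu/d\rceil$, and choose distinct $t_1,\ldots,t_k\in K$.

Let $x(t)$ be the vector of polynomials of degree less than $k$ in $t$ with $x(t_j)=x^{(j)}$. Its coefficients are linear forms over $K$ in the $x^{(j)}$. The polynomial $f(x(t))$ has degree at most $d(k-1)<\nu$ in $t$. Define a $K$-linear map $\lambda:L\to K$ by $\lambda(\theta^l)=\sum_jt_j^l$ for $0\le l<\nu$, and apply it to forms coefficientwise. Then
\[ F=\sum_{j=1}^kf(x(t_j))=\lambda\big(f(x(\theta))\big)=\sum_{i=1}^s\sum_{l=0}^{\nu-1}a_{il}\cdot\lambda\big(\theta^l\,b_i(x(\theta))\big), \]
where $a_i(x(\theta))=\sum_l\theta^la_{il}$ with forms $a_{il}$ over $K$. Hence $s_K(F)\le\nu s\le dks$, and Proposition~\ref{prop:sum} yields $s_K(f)\ll_d r$.
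\end{proof}

\section{Proof of Theorem~\ref{thm:ideal}}\label{sec:ideal}

Let $K$ be infinite and put $e=d-1$. In this section $x_1,\ldots,x_e$ are vector variables ranging over $K^n$, and $[e]=\{1,\ldots,e\}$. A \emph{form with support $S$}, for a nonempty $S\subseteq[e]$, is a multilinear form in $x_S=(x_j)_{j\in S}$. Let $W$ be a space of forms with support $[e]$. A \emph{slice} is a form with some support $S$ that arises from an element of $W$ by substituting vectors of $K^n$ for the $x_j$ with $j\notin S$.

\begin{prop}\label{prop:slices}
If $W$ lies in an ideal generated by $N$ forms with nonempty supports, then it lies in an ideal generated by at most $2^{e2^e}N$ slices.
\end{prop}

\begin{proof}
List the nonempty subsets of $[e]$ in order of decreasing size. Suppose that $W\subseteq(\cL)$ for a list $\cL$ of forms, and that every member whose support precedes $S$ is a slice. We construct such a list, at most $2^e$ times as long, in which the members with support $S$ are slices as well. Doing this for each $S$ in turn proves the proposition.

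Let $a=(a_1,\ldots,a_k)$ be the members with support $S$, and let $\cL'$ consist of the others. Put $S'=[e]\setminus S$. There is a linear map $g\mapsto b^g$ from $W$ to $k$-tuples of multilinear forms in $x_{S'}$ (constants, if $S'=\emptyset$) with
\[ g\equiv a\cdot b^g \pmod{(\cL')}. \]

Let $\cL''\subseteq\cL'$ consist of the members with support in $S'$. We claim that the scheme they define in the variables $x_{S'}$ has a nonempty open subscheme $Y$ that is isomorphic over $K$ to an open subset of an affine space. Add the variables $x_j$, $j\in S'$, one at a time. The equations whose last variable is $x_j$ are linear in $x_j$, with coefficients that are functions on the scheme built so far. Shrink that scheme until a nonzero minor of largest size is invertible. Since the base is reduced, the solutions then form a trivial vector bundle over it. This proves the claim.

In particular, $Y$ is integral and its $K$-points are dense. Choose $y\in Y(K)$ at which the map $g\mapsto b^g(y)$ has its generic rank $\rho\le k$, and choose $g_1,\ldots,g_\rho\in W$ with independent images. By Cramer's rule, every $b^g$ is a combination of $b^{g_1},\ldots,b^{g_\rho}$ over the local ring of $Y$ at $y$. That ring is the local ring of the ambient space modulo $(\cL'')$. Pairing with $a$, we find that for every $g\in W$,
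\[ g(x_S,y+x_{S'})\in\big(h(x_S,y+x_{S'}) : h\in\cL'\cup\{g_1,\ldots,g_\rho\}\big)\subseteq K[x_S][[x_{S'}]]. \]
The component of multidegree $(1,\ldots,1)$ of the left-hand side is $g$. So $W$ lies in the ideal generated by the nonzero multihomogeneous components of the displayed generators. These form our new list, which has at most $2^e|\cL|$ members.

Each component arises from some $h$ by substituting some of the vectors $y_j$. None is constant, because the members of $\cL''$ vanish at $y$. Components of slices, and in particular of the $g_l$, are slices. If $h\in\cL'$ is not a slice, then its support comes after $S$, and so do the supports of its components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Let $T(x_1,\ldots,x_d)=\partial_{x_1}\cdots\partial_{x_d}f$ be the polarisation of $f$, and put $W=\{T(x_1,\ldots,x_e,v) : v\in K^n\}$. By the Leibniz rule, $T$ is a sum of at most $2^ds_K(f)$ products of two multilinear forms in complementary nonempty sets of arguments. The factors that do not involve $x_d$ generate an ideal containing $W$. By Proposition~\ref{prop:slices}, $W$ lies in an ideal generated by $\ll_d s_K(f)$ slices.

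Now set $x_1=\cdots=x_e=x$. A slice with support $S$ becomes a derivative of $f$ of order $d-|S|$, hence a homogeneous element of $D(f)$. The elements of $W$ become the forms $e!\,\partial_vf$. Since $d!$ is invertible in $K$, the resulting ideal contains all first partial derivatives of $f$, and by Euler's identity it contains $f$. The last assertion of the theorem follows from Theorem~\ref{thm:linear}.
\end{proof}

\end{document}
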